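# The last coin: a short proof of the mean-field limit for activated random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge, Kaufman and Meisel proved that the critical density of activated random walk on $\mathbb Z^d$ is $p+p(1-p)/(2d)+O(d^{-2})$, where $p$ is the sleep probability. We give a short proof that also recovers their explicit bounds. Each site tosses one coin for each particle it receives, and ends up occupied exactly when its last coin is heads. The index of this coin lies between two numbers $a\le b$ that do not depend on the site's own coins. It then suffices to estimate $b-a$.

## 1. Introduction

In activated random walk on $\mathbb Z^d$, active particles perform simple random walks at rate 1. A particle alone at a site falls asleep at rate $\lambda>0$, and wakes up when another particle arrives. Put
$$p=\frac{\lambda}{1+\lambda},\qquad q=1-p,\qquad \alpha=\frac1{2d}.$$
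Let $\rho_c$ be the critical density, and let $g$ be the expected number of returns of simple random walk to its starting point.

**Theorem** (Junge, Kaufman and Meisel [JKM]). *For all $d\ge1$ and $\lambda>0$,*
$$\rho_-:=p+pq(\alpha-pq\alpha^2)\ \le\ \rho_c\ \le\ p+pq\,g=:\rho_+ .$$
*Consequently, as $d\to\infty$,*
$$\rho_c=p+\frac{pq}{2d}+O(d^{-2}).$$

**Previous work.** The bound $\rho_c\ge p$ is due to Rolla and Sidoravicius [RS] for $d=1$, and to Stauffer and Taggi [ST] in general. To my knowledge, the theorem above is the sharpest result known as $d\to\infty$, and the proof in [JKM] is the only one. That proof uses the method of successive weak stabilizations from [ST, T, R], which is developed further in [KM].

**What is new.** The contribution is a simpler proof; the bounds are unchanged. The main new step is Lemma 2, which bounds the occupation probability from both sides by comparing solutions of one monotone equation. The following parts of the earlier proof are no longer needed.

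| In [JKM] | Here |
|---|---|
| Iterated stabilization, the number of "chances", and the occupation formula quoted from [R] | Lemma 2 |
| Abelian property and least action principle for ordinary, weak and strong stabilization, with enforced activation | Monotonicity of one map |
| The lemma on filling a finite set, and the reduction to filled configurations | The one-line inequality (4) |
| The five-step toppling procedure | The identity (5) |
| The mass conservation theorem of [AG] | A variance bound for independent walks |

**Credit.** A fixed-point equation of the kind used here, and the observation that only the last sleep decision at a site matters, appear in work of Ráth, Richey and Salánki [RRS] on a related model; see also [HJJ]. The minimality in Lemma 1 is a form of the least action principle. Our solutions $h$ and $t$ correspond to the outcomes of weak and strong stabilization, and (2) is the observation behind the bound of [ST]. Lemma 3 adapts Taggi's extra-particle argument [T], as sharpened in [JKM]. Lemma 4 counts the same returns as [JKM]. The variance argument is the ghost method of [LBG, S]. Everything we need from these sources is proved below.

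**Setting and quoted facts.** We use the standard site-wise construction [R, Section 2]. Each site $x$ starts with $\sigma(x)$ active particles, where the $\sigma(x)$ are i.i.d. Poisson with mean $\rho$. Independently, each site carries a stack of i.i.d. instructions: *sleep* with probability $p$, and otherwise *jump* to a uniform neighbour.

To stabilize a finite set $V$, repeatedly execute the next instruction at some site of $V$ that holds an active particle. A sleep instruction affects only a lone particle, and particles leaving $V$ are discarded. Write $V_n=\{-n,\dots,n\}^d$.

We quote two facts, both also used in [JKM].

* **(A)** Almost surely, the number of instructions executed at $0$ in stabilizing $V_n$ stays bounded as $n\to\infty$ if $\rho<\rho_c$, and tends to infinity if $\rho>\rho_c$. This is the standard characterization of $\rho_c$ [RS, RSZ]. It agrees with the definition through fixation of individual particles [AG, RT].
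* **(B)** $g=\frac1{2d}+O(d^{-2})$ as $d\to\infty$ [M].

## 2. Coins and arrows

For $k\ge1$, let the *arrow* $\xi_x(k)$ be the target of the $k$th jump instruction at $x$. Let the *coin* $c_x(k)$ be $1$ (heads) if that jump is immediately preceded in the stack by a sleep instruction, and $0$ (tails) otherwise. All coins and arrows are independent. Arrows are uniform neighbours, and coins are heads with probability $p$. For convenience, add independent dummy coins $c_x(0)$ with the same law.

Fix a finite set $V$. For $k\in\mathbb N=\{0,1,\dots\}$, $w\in\mathbb N^V$ and $y\in V$, put
$$e_x(k)=\big(k-c_x(k)\big)^+,\qquad \Phi(w)(y)=\sigma(y)+\sum_{x\in V}\#\{1\le i\le e_x(w(x)):\ \xi_x(i)=y\}.$$
Thus $\Phi(w)$ counts the particles received when each site $x$ emits $e_x(w(x))$ particles. Since $e_x(k)\le k\le e_x(k+1)$, the map $\Phi$ is monotone. Call $w$ a *supersolution* if $\Phi(w)\le w$.

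If the particles follow the arrows without ever sleeping, they perform independent random walks until they leave $V$. Their visit counts have finite mean and form a supersolution, whatever the coins are. The iterates $\Phi^j(0)$ increase and stay below every supersolution. They therefore reach a fixed point $m=m_V$, which is the least supersolution. We call $m$ *the solution*, and $c_x(m(x))$ the *last coin* at $x$.

**Lemma 1.** *In any stabilization of $V$, site $x$ receives exactly $m(x)$ particles, counting its initial ones. It ends up occupied if and only if $m(x)\ge1$ and its last coin is heads.*

*Proof.* Suppose $x$ has so far received $k\ge1$ particles. It cannot be stable before it has emitted $k-1$ of them. As soon as the $k$th arrival and the first $k-1$ jumps have all occurred, $x$ holds one active particle, and its next instruction is a sleep exactly when $c_x(k)=1$. So $x$ has emitted at most $e_x(k)$ particles, with equality if it is stable. This also holds for $k=0$.

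Let $r$ be the current vector of numbers of particles received. Initially $r=\sigma\le m$. If $r\le m$ before a jump, then afterwards the vector is at most $\Phi(r)\le\Phi(m)=m$. Hence the process ends with $r\le m$. At the end $r=\Phi(r)$, so $r=m$, and $x$ holds $m(x)-e_x(m(x))$ particles. ∎

We shall change the coins while keeping $\sigma$ and the arrows fixed.

> **Rule.** Turning coins from heads to tails can only increase the solution. If none of the turned coins is a last coin, the solution does not change.

The first statement holds because $\Phi$ increases. The second holds because the old solution is still a fixed point.

## 3. The bias of the last coin

Fix $o\in V$. Let $h$ be the solution when all coins at $o$ are set to heads, and $t$ the solution when they are all set to tails. Put $a=h(o)$ and $b=t(o)$. The pair $(h,t)$ is independent of the true coins at $o$, and the Rule gives
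$$h\le m\le t,\qquad\text{and}\qquad m=h\ \text{ if }\ c_o(a)=1. \tag{1}$$
The event $\{c_o(a)=1\}$ has probability $p$ and is independent of $(h,t)$. In particular,
$$\theta:=\mathbf P\big(c_o(m(o))=1\big)\ge p. \tag{2}$$
This uses only the randomness of the coins at $o$, so it remains true if the coins at another site are all set to heads.

**Lemma 2.** $\quad p+pq\,\mathbf P(b>a)\ \le\ \theta\ \le\ p+pq\,\mathbf E[b-a].$

*Proof.* We have $a\le m(o)\le b$. So if the last coin at $o$ is heads, then either $c_o(a)=1$, or $c_o(a)=0$ and $c_o(k)=1$ for some $k\in(a,b]$. A union bound gives the upper estimate.

For the lower estimate, let $h'$ be the solution when coin number $a$ at $o$ is tails and all other coins at $o$ are heads. It too does not depend on the true coins at $o$, and $a':=h'(o)\ge a$. If $a'=a$, then passing from $h'$ to $t$ turns no last coin, so $b=a$.

Thus on $\{b>a\}$ we have $a'>a$, and with conditional probability $pq$ the true coins satisfy $c_o(a)=0$ and $c_o(a')=1$. In that case $m=h'$ by the Rule, so the last coin at $o$ is heads. This event is disjoint from the event $\{c_o(a)=1\}$ counted in (2). ∎

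**Lemma 3.** $\quad\mathbf E[b-a]\le g.$

*Proof.* Let a single walker start at $o$ and follow the arrows, each used once and in order, until it leaves $V$. Let $\ell(x)$ be its number of visits to $x$, including time zero. Its path is a simple random walk, so $\mathbf E\,\ell(o)\le1+g$.

Shift the stacks by setting $\tilde\xi_x(i)=\xi_x(\ell(x)+i)$ and $\tilde c_x(k)=c_x(\ell(x)+k)$. Given the path and $\sigma$, the shifted stacks have the original law. So their solution $\tilde h$ with all heads at $o$ has the same law as $h$.

We claim that $w=\ell+\tilde h-\mathbf 1_o$ is a supersolution for the original stacks with all tails at $o$. Under $w$, site $x$ emits at most
$$\ell(x)+\big(\tilde h(x)-\tilde c_x(\tilde h(x))\big)^+\quad\text{if }x\ne o,\qquad\qquad \ell(o)+\big(\tilde h(o)-1\big)^+\quad\text{if }x=o.$$
So it uses only arrows used by the walker and shifted arrows used by $\tilde h$. The former deliver $\ell-\mathbf 1_o$ particles and the latter deliver $\tilde h-\sigma$, which proves the claim. Hence $b\le \ell(o)-1+\tilde h(o)$, and we take expectations. ∎

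**Lemma 4.** *Suppose that $y\in V$ and $\mathbf P(m(y)=0)\le\varepsilon$ whenever $y$ is $o$ or a neighbour of $o$. Then*
$$\mathbf P(b>a)\ge\alpha-pq\alpha^2-2\varepsilon/p. \tag{3}$$

*Proof.* For these sites $y$, (1) gives
$$p\,\mathbf P(h(y)=0)\le\mathbf P(m(y)=0)\le\varepsilon. \tag{4}$$

Now work with all heads at $o$. The event $\{h=w\}$ says that $w$ is a supersolution and no other $w'\le w$ is one. It involves only $\sigma$ and the *used* coins and arrows, namely those at each $x$ with indices at most $w(x)$ and $e_x(w(x))$, respectively. Hence, given $h$ and the used coins and arrows, the unused ones are independent and keep their original laws.

Let $X$ be the target of the first unused arrow at $o$. It is a uniform neighbour of $o$, independent of $h$ and the used coins. Put
$$C=c_X(h(X)),\qquad C'=c_X(h(X)+1),\qquad K=C+(1-C').$$
Applying (2) at each neighbour of $o$ gives $\mathbf P(C=1)\ge p$, while $C'$ is an unused coin. Let $R$ be the event that one of the first $K$ unused arrows at $X$ points to $o$. Then
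$$\mathbf P(R)=1-\mathbf E\big[(1-\alpha)^K\big]\ge1-(1-p\alpha)(1-q\alpha)=\alpha-pq\alpha^2 .$$

Suppose that $R$ occurs and that $h(o),h(X)\ge1$. Recall that $t\ge h$. Site $o$ emits $a-1$ particles in the solution $h$ and at least $a$ in the solution $t$, so $t(X)\ge h(X)+1$. Since
$$e_X(h(X)+1)-e_X(h(X))=K, \tag{5}$$
site $X$ emits at least $K$ more particles in $t$ than in $h$. One of them goes to $o$, so $b>a$. Together with (4), this proves (3). ∎

## 4. Proof of the theorem

Site $0$ executes $m_{V_n}(0)$ or $m_{V_n}(0)-1$ jumps, and its stack almost surely contains infinitely many jumps. So (A) holds with $m_{V_n}(0)$ in place of the number of instructions.

**Lower bound.** Let $\rho>\rho_c$. By (A), $\varepsilon_n:=\mathbf P(m_{V_n}(0)=0)\to0$.

The solution increases with $V$, because a supersolution restricts to a supersolution on any subset. By translation invariance, $\mathbf P(m_{V_N}(y)=0)\le\varepsilon_n$ for all $y\in V_{N-n}$. So by Lemmas 1, 2 and 4, stabilizing $V_N$ leaves each $o\in V_{N-n-1}$ occupied with probability at least $\theta-\varepsilon_n\ge\rho_--3\varepsilon_n$. Stabilization creates no particles, so
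$$\rho\,|V_N|\ge(\rho_--3\varepsilon_n)\,|V_{N-n-1}|.$$
Letting $N\to\infty$ and then $n\to\infty$ gives $\rho\ge\rho_-$. Hence $\rho_c\ge\rho_-$.

**Upper bound.** We may assume $g<\infty$. Let $\rho<\rho_c$. By Lemmas 1, 2 and 3, every site of $V_n$ ends up occupied with probability at most $\rho_+$. We deduce that $\rho\le\rho_+$. This is immediate if one quotes mass conservation, as [JKM] does; here is a direct argument.

After stabilizing $V_n$, let each sleeping particle walk on until it leaves $V_n$. Every step of every particle is uniform given the past. So, given $\sigma$, the completed trajectories are independent simple random walks stopped on leaving $V_n$.

Let $W$ count their visits to $0$, and let $Z$ count the visits made by the continuations, including at their starting points. Then $W\le m_{V_n}(0)+Z$. Write $G_n$ for the Green function of the walk killed on leaving $V_n$, and put $T_n=\sum_xG_n(x,0)$. By symmetry, $T_n$ is the mean exit time from $0$, so $T_n\ge n$.

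The number of visits to $0$ by one walk from $x$ has mean $G_n(x,0)$ and second moment at most $2(1+g)G_n(x,0)$. Since $\sigma$ is Poisson and each site is occupied with probability at most $\rho_+$,
$$\mathbf EW=\rho T_n,\qquad \operatorname{Var}W\le2(1+g)\rho T_n,\qquad \mathbf EZ\le\rho_+T_n .$$
Thus $W/T_n\to\rho$ in probability, while $m_{V_n}(0)/T_n\to0$ by (A). As $Z\ge0$, it follows that $\rho\le\liminf_n\mathbf EZ/T_n\le\rho_+$. Hence $\rho_c\le\rho_+$.

Finally, by (B), both $\rho_-$ and $\rho_+$ equal $p+pq/(2d)+O(d^{-2})$. ∎
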